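\documentclass[11pt, reqno]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathcal{R}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ten}{\,\overline{\otimes}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A Short Proof of Primeness for Equivalence Relations]{A Short Proof of Primeness for Equivalence Relations with an Unbounded Cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

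\begin{abstract}
We give a short proof of Hoff's primeness theorem for the von Neumann algebra of a countable probability measure preserving equivalence relation with an unbounded 1-cocycle into a mixing representation weakly contained in the regular representation. Ergodicity is not assumed. The proof uses no extension of the relation, no malleable deformation and no intertwining theorem. It rests on two elementary estimates, which come from Bessel's inequality and from the equality of norm and spectral radius for a self-adjoint operator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and statement of results}
A tracial von Neumann algebra is \emph{prime} when each of its decompositions $N \ten Q$ has a tensor factor of type I. The first prime ${\rm II}_1$ factors were found by Popa \cite{Po83}, and the first separable ones, the free group factors, by Ge \cite{Ge98}. Ozawa \cite{Oz04} treated all icc hyperbolic groups, and Peterson \cite{Pe09} the nonamenable icc groups with an unbounded 1-cocycle into a multiple of the regular representation. The counterpart of Peterson's theorem for probability measure preserving (pmp) equivalence relations is due to Hoff. Our purpose is to simplify its proof.

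\begin{mytheorem}[{\cite[Theorem A]{Ho16}}]\label{T: main}
Suppose that a countable pmp equivalence relation $\R$ has no amenable direct summand, and that some mixing orthogonal representation of $\R$, weakly contained in the regular representation, has an unbounded 1-cocycle. Then $L(\R)$ is not the tensor product of two von Neumann algebras of type ${\rm II}$. Consequently $\R$ is not the product of two pmp equivalence relations whose classes are a.e.\ infinite, and $L(\R)$ is prime when $\R$ is ergodic.
\end{mytheorem}

Such results are proved by a scheme due to Popa \cite{Po07, Po08} and Peterson \cite{Pe09}. If $M = N \ten Q$, nonamenability of $Q$ makes $N$ rigid with respect to the cocycle, and mixing spreads this rigidity to $M$. We keep this scheme. The difficulty in carrying it out is that the derivation $\delta$ given by the cocycle need not be defined on any nonscalar element of $N$ or $Q$.

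The proofs we know of meet this difficulty in one of two ways. The first is to dilate $\delta$ to a deformation of a larger algebra. Following the treatment of groups by Sinclair \cite{Si11} and Vaes \cite{Va13}, Hoff builds a Gaussian extension $\tilde\R$ of $\R$ and an s-malleable deformation of $L(\R) \subset L(\tilde\R)$. He then identifies $L^2(\tilde \R) \ominus L^2(\R)$ using the chaos decomposition, Connes fusion and Fell absorption, transfers the hypotheses to the symmetric tensor powers of the representation, and applies Popa's transversality inequality and intertwining theorem. Flores and Harbour \cite{FH25} extend the Gaussian method to groupoids, and Dabrowski and Ioana \cite{DI16} use dilations from free probability. The second way is Peterson's. He composes $\delta$ with the square root of a resolvent and shows, through a series of estimates on fractional powers of $\delta^*\delta$, that the result is almost a derivation. Kumar and Wirth \cite{KW26} have recently extended his framework to nontracial algebras.

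Here $\delta$ is neither dilated nor regularized. We smooth the unitaries of $N$ and $Q$ instead, and use the ordinary Leibniz rule. None of the machinery just listed is then needed. Beyond textbook facts, we quote only the Feldman--Moore description of $\R$ and $L(\R)$ and the Connes--Haagerup criterion for amenability.

\subsection{Organization and strategy}
Section \ref{S: prelim} fixes the definitions and states the quoted results. Section \ref{S: deduce} derives rigidity from three hypotheses on $\delta$ and its target. The first is verified in Section \ref{S: smooth}, and the other two in Section \ref{S: main}, where Theorem \ref{T: main} is proved.

The main point is the following. Take unitaries $v_1, \dots, v_k$ witnessing the nonamenability of $Q$, apply the heat semigroup $\Phi_t = e^{-t^2\delta^*\delta/2}$ to them, and let $Tf = \frac1k \sum_i \Phi_t(v_i) f \Phi_t(v_i)^*$. The Leibniz rule gives
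\[
\|\delta (Tf)\| \le \rho \|\delta f\| + \tfrac{2}{t}\|f\|_2
\]
with $\rho < 1$ independent of $t$. Since $T$ is self-adjoint, this forces its almost fixed vectors to have uniformly small spectral tails for $|\delta|$, with a bound \emph{in which the constant $2/t$ does not appear} (Lemma \ref{L: tail}). The unitaries of $N$ are almost fixed, so letting $t \to 0$ shows that $N$ is rigid.

The ingredients have classical sources. Inequalities of this shape are known in dynamics as Doeblin--Fortet or Lasota--Yorke inequalities \cite{LY73}, and Hennion \cite{He93} used them to contract a measure of noncompactness. The spectral radius step in Lemma \ref{L: tail} is familiar from the theory of symmetrizable operators of Krein and Lax \cite{La54}. Lemma \ref{L: smooth} is a matrix form of the reverse Poincar\'e inequality for the heat semigroup; see \cite{BGL14}, and \cite{JM10} for noncommutative gradient estimates. Peterson \cite{Pe09} already combines completely positive approximation with the minimal tensor norm. What appears to be new is the use of Lemmas \ref{L: tail} and \ref{L: smooth} together in place of a dilation or an approximate derivation.

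\section{Preliminaries}\label{S: prelim}

For a tracial von Neumann algebra $(M, \tau)$, we write $(M)_1$ for the unit ball and $\U(M)$ for the unitary group. Subalgebras are unital. A subalgebra $N$ is \emph{regular} if its normalizer $\N_M(N) \subset \U(M)$ generates $M$.

\subsection{Equivalence Relations and Their von Neumann Algebras}\label{SS: kernels}
We use the following standard facts from \cite{FM77}. Let $\R$ be a countable pmp equivalence relation on a standard probability space $(X, \mu)$, with classes $[x]$ and full group $[\R]$. Then $\R$ is the union of the graphs of countably many involutions in $[\R]$. The measure $m$ on $\R$ defined by $\int f\, dm = \int_X \sum_{y \in [x]} f(x, y)\, d\mu(x)$ is invariant under the flip $(x, y) \mapsto (y, x)$.

The algebra $M = L(\R)$ consists of the measurable kernels $a \colon \R \to \CC$ whose matrices $a_z = (a(x, y))_{x, y \in [z]}$ act boundedly on $\ell^2([z])$, with $\|a\| = \operatorname{ess\,sup}_z \|a_z\| < \infty$. The operations are the matrix operations, $\tau(a) = \int a(x, x)\, d\mu(x)$, and $L^2(M) = L^2(\R, m)$. We note that
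\begin{equation}\label{E: rep}
\begin{gathered}
\text{if $S \subset M$ is countable, then for a.e.\ $z$ the map $a \mapsto a_z$ on $S$}\\
\text{extends to a $*$-representation of $C^*(S)$.}
\end{gathered}
\end{equation}
Indeed, off a single null set this map is a contractive $*$-homomorphism on the countable $*$-algebra generated by $S$ over $\mathbb{Q}[i]$.

The central projections of $M$ are the indicators of the invariant sets $Y \subset X$, and $M1_Y = L(\R|_Y)$ is amenable exactly when $\R|_Y$ is. Thus $\R$ has no amenable direct summand if and only if $M$ has none.

\subsection{Representations and Cocycles}\label{SS: reps}
Our definitions are those of \cite{Ho16}. An \emph{orthogonal representation} $\pi$ of $\R$ on a measurable field $(\H_x)_{x \in X}$ of real Hilbert spaces is a measurable family of orthogonal maps $\pi(x, y) \colon \H_y \to \H_x$ with $\pi(x, y)\pi(y, z) = \pi(x, z)$. Measurable sections $\xi, \eta$ of the field give a \emph{coefficient}
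\[
\psi_{\xi, \eta}(x, y) = \la \pi(x, y)\xi(y), \eta(x) \ra .
\]
The \emph{regular representation} $\lambda$ has fibers $\ell^2([x])$ and $\lambda(x, y) = {\rm id}$. We say that $\pi$ is \emph{weakly contained} in $\lambda$ if, on every subset of $\R$ of finite measure, each $\psi_{\xi, \xi}$ can be approximated in measure by finite sums of coefficients $\psi_{\eta, \eta}$ of $\lambda$.

Call a section \emph{contractive} if $\|\xi(x)\| \le 1$ a.e. The representation $\pi$ is \emph{mixing} if for all contractive\footnote{In \cite{Ho16} this is phrased for sections of norm one, which is to be read on the set where $\H_x \ne 0$. The two forms agree, because a contractive section is such a section multiplied by a function with values in $[0,1]$.} $\xi, \eta$ and all $\epsilon > 0$, there is $E \subset X$ with $\mu(X \setminus E) < \epsilon$ such that $\{y \in [x] \cap E : |\psi_{\xi, \eta}(x, y)| > \epsilon\}$ is finite for a.e.\ $x \in E$.

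A \emph{1-cocycle} is a measurable map $(x, y) \mapsto b(x, y) \in \H_x$ with $b(x, z) = b(x, y) + \pi(x, y)b(y, z)$. It is \emph{bounded} if $X$ is covered, up to a null set, by countably many measurable sets $E$ such that $\|b\|$ is bounded on $\R|_E$, and \emph{unbounded} otherwise.

After discarding an invariant null set, the identities for $\pi$ and $b$ hold everywhere. When computing within one class, we use $\pi$ to identify all the fibers over that class. The cocycle identity then reads $b(x, z) = b(x, y) + b(y, z)$. In particular $b(x, x) = 0$ and $b(y, x) = -b(x, y)$.

\subsection{Amenability and Completely Positive Maps}\label{SS: cp}
The next criterion is due to Connes \cite{Co76} for factors and to Haagerup in general.

\begin{theorem}[{\cite[Lemma 2.2]{Ha85}}]\label{T: CH}
If a tracial von Neumann algebra $Q$ is not amenable, then there are a nonzero central projection $p \in Q$ and $v_1, \dots, v_k \in \U(Qp)$ such that
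\[
\Big\| \frac1k \sum_{i = 1}^k v_i \otimes (v_i^*)^{\op} \Big\|_{\min} < 1.
\]
\end{theorem}

Let $\Phi \colon M \to M$ be unital, completely positive and trace preserving, hence normal. Then $\Phi \otimes \Phi^{\op}$ is contractive for $\|\cdot\|_{\min}$. Moreover, the Stinespring construction gives a Hilbert $M$-$M$ bimodule, with normal actions, and a unit vector $\zeta$ in it such that $\la a \zeta c, \zeta \ra = \tau(\Phi(a)c)$ for $a, c \in M$. Both facts can be found in \cite{BO08}.

\section{Deducing Rigidity from a Contraction Inequality}\label{S: deduce}

Let $L$ be a positive self-adjoint operator on a Hilbert space, with domain $D$, and put
\[
P_r = 1_{(r, \infty)}(L), \qquad \Phi_t = e^{-t^2L^2/2} \qquad (r, t > 0).
\]
For a subset $S$ of the unit ball, define
\[
\theta(S) = \lim_{r \to \infty}\, \sup_{f \in S} \|P_r f\|,
\]
and call $S$ \emph{tight} if $\theta(S) = 0$. As functions of $L$, we have
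\begin{equation}\label{E: compare}
\tfrac12 P_{2/t} \le 1 - \Phi_t \le \tfrac12 t^2r^2 + P_r.
\end{equation}
In particular, $\Phi_t \to {\rm id}$ uniformly on every tight set as $t \to 0$.

\begin{lemma}\label{L: tail}
Let $T$ be a bounded self-adjoint operator with $TD \subset D$. Suppose that for some $0 \le \rho < 1$ and $C \ge 0$,
\[
\|LTf\| \le \rho\|Lf\| + C\|f\| \quad \text{for all } f \in D.
\]
Then every subset $S$ of the unit ball satisfies $\theta(S) \le (1 - \rho)^{-1} \sup_{f \in S}\|f - Tf\|$.
\end{lemma}

\begin{proof}
Let $0 < r < s$ and $P = 1_{(r, s]}(L)$. On the range of $P$, the operator $L$ is bounded and invertible, and $\|LPTf\| \le \|LTf\| \le (\rho + C/r)\|Lf\|$. On this space $PTP$ is therefore similar to an operator $L(PTP)L^{-1}$ of norm at most $\rho + C/r$. As $PTP$ is self-adjoint, its norm is its spectral radius, and so $\|PTP\| \le \rho + C/r$. Letting $s \to \infty$ gives
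\[
\|P_rTP_r\| \le \rho + C/r.
\]
Put $\epsilon = \sup_{f \in S}\|f - Tf\|$. For $f \in S$ and $R > r$,
\begin{align*}
\|P_Rf\| &\le \epsilon + \|P_rTP_rf\| + R^{-1}\|LT(1 - P_r)f\| \\
&\le \epsilon + (\rho + C/r)\|P_rf\| + R^{-1}(\rho r + C).
\end{align*}
Take the supremum over $f$, let $R \to \infty$, and then let $r \to \infty$. This yields $\theta(S) \le \epsilon + \rho\,\theta(S)$.
\end{proof}

Now let $L$ act on $L^2(M)$ for a tracial von Neumann algebra $M$. Let $\K$ be a Hilbert space with commuting unital $*$-representations of $M$ and $M^{\op}$, written $\xi \mapsto a\xi c$, and let $\delta \colon D \to \K$ be a linear map with $\|\delta f\| = \|Lf\|_2$. We consider three hypotheses.

\begin{enumerate}
\item[(H1)] Each $\Phi_t$ restricts to a unital, completely positive, trace preserving map of $M$. For $a, c \in \Phi_t((M)_1)$ and $f \in D$, we have $afc \in D$ and
\[
\|\delta(afc) - a\,\delta(f)\,c\| \le \tfrac2t \|f\|_2.
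\]
\item[(H2)] The representation of the algebraic tensor product $M \odot M^{\op}$ on $\K$ is contractive for $\|\cdot\|_{\min}$.
\item[(H3)] If $a_n, c_n \in (M)_1$ and $(a_n)$ is weakly null, then $a_n \xi c_n \to 0$ weakly for every $\xi \in \K$.
\end{enumerate}
Here \emph{weakly null} is meant in the Banach space sense: $\varphi(a_n) \to 0$ for every $\varphi \in M^*$, normal or not.

\begin{theorem}\label{T: deduce}
Assume {\rm (H1)--(H3)}. Let $N, Q \subset M$ be commuting von Neumann subalgebras, where $N$ is regular and of type ${\rm II}$, and $Q$ has no amenable direct summand. Then $\U(M)$ is tight.
\end{theorem}

\begin{proof}
\emph{Step 1: $\U(N)$ is tight.}
Take $p$ and $v_1, \dots, v_k$ as in Theorem \ref{T: CH}, and let $\rho < 1$ be the norm appearing there. Appending the adjoints $v_i^*$ replaces the tensor by its real part, so we may assume that taking adjoints permutes the list. For $t > 0$, put $a_i = \Phi_t(v_i)$ and define
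\[
Tf = \frac1k \sum_{i = 1}^k a_i f a_i^*
\]
both on $L^2(M)$ and on $\K$. On $L^2(M)$ this operator is self-adjoint. On $\K$ it has norm at most $\rho$, by (H2) and the contractivity of $\Phi_t \otimes \Phi_t^{\op}$. Hence (H1) gives $TD \subset D$ and
\[
\|LTf\|_2 = \|\delta (Tf)\| \le \|T\delta f\| + \tfrac2t\|f\|_2 \le \rho\|Lf\|_2 + \tfrac2t\|f\|_2 \qquad (f \in D).
\]
Every $f \in \U(N)p$ is a contraction with $v_ifv_i^* = f$, so $\|f - Tf\|_2 \le 2\max_i\|v_i - a_i\|_2$. By Lemma \ref{L: tail},
\[
\theta(\U(N)p) \le \frac{2}{1 - \rho}\max_i \|v_i - \Phi_t(v_i)\|_2.
\]
Letting $t \to 0$ shows that $\U(N)p$ is tight.

The same argument applies to each nonzero direct summand of $Q$. Thus a maximal orthogonal family $(p_j)$ of nonzero central projections of $Q$ with $\U(N)p_j$ tight has sum $1$. The triangle inequality gives $\theta(\U(N)) \le \|1 - \sum_{j \in J} p_j\|_2$ for each finite set $J$ of indices, so $\theta(\U(N)) = 0$.

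\smallskip
\emph{Step 2: $G = \N_M(N)$ is tight.}
Being of type II, $N$ contains a unital copy of $M_2(\CC) \otimes M_2(\CC) \otimes \cdots$, and hence a sequence $(s_n)$ of pairwise anticommuting self-adjoint unitaries. Finite real linear combinations satisfy $(\sum \alpha_n s_n)^2 = \sum \alpha_n^2$. It follows that $\sum_n (\operatorname{Re}\varphi(s_n))^2 \le \|\varphi\|^2$ for all $\varphi \in M^*$. So $(s_n)$ is weakly null, and so is its image under any bounded linear map.

Fix $\epsilon > 0$. By Step 1 there is $t > 0$ with $\|u - \Phi_t(u)\|_2 \le \epsilon$ for all $u \in \U(N)$. Given $w \in G$, choose $f \in D$ with $\|w - f\|_2 \le \epsilon$, and set
\[
a_n = \Phi_t(s_n), \qquad c_n = \Phi_t(w^*s_nw).
\]
Since $w^*s_nw \in \U(N)$ and $w = s_n w (w^*s_nw)$, we have $\|w - a_nfc_n\|_2 \le 3\epsilon$ for all $n$. By (H3), $a_n\delta(f)c_n \to 0$ weakly, so some convex combination of these vectors has norm at most $1$. Let $f'$ be the corresponding convex combination of the $a_nfc_n$. Then $\|w - f'\|_2 \le 3\epsilon$, and (H1) gives $\|Lf'\|_2 \le 1 + 2(1 + \epsilon)/t$. Therefore
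\[
\|P_rw\|_2 \le 3\epsilon + \frac{1 + 2(1 + \epsilon)/t}{r} \quad \text{for all } r > 0.
\]
The right side does not depend on $w$. Thus $\theta(G) \le 3\epsilon$, and $\epsilon$ was arbitrary.

\smallskip
\emph{Step 3: $\U(M)$ is tight.}
This is the usual convexity argument. The Stinespring vector $\zeta$ of $\Phi_t$ satisfies
\[
\|u\zeta u^* - \zeta\|^2 = 2\la (1 - \Phi_t)u, u \ra \qquad (u \in \U(M)).
\]
By Step 2, $\epsilon_t = \sup_{w \in G}\|w\zeta w^* - \zeta\|$ tends to $0$ with $t$. The vector $\zeta_0$ of least norm in the closed convex hull of $\{w\zeta w^* : w \in G\}$ is within $\epsilon_t$ of $\zeta$. By uniqueness it commutes with $G$, and hence with $G'' = M$. Together with \eqref{E: compare}, this gives
\[
\|P_{2/t}u\|_2 \le \|u\zeta u^* - \zeta\| \le 2\|\zeta - \zeta_0\| \le 2\epsilon_t \quad \text{for all } u \in \U(M). \qedhere
\]
\end{proof}

\section{The Derivation of a Cocycle and Smoothing in $L(\R)$}\label{S: smooth}

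From now on $M = L(\R)$, and $b$ is a 1-cocycle for an orthogonal representation $\pi$ of $\R$.

\subsection{The derivation}
Let $\K$ be the Hilbert space of measurable maps $(x, y) \mapsto \xi(x, y) \in \H_x \otimes_\RR \CC$ on $\R$ with $\int \|\xi\|^2\, dm < \infty$. With the fibers over each class identified, $M$ acts by matrix multiplication:
\[
(a\xi)(x, z) = \sum_{y} a(x, y)\xi(y, z), \qquad (\xi c)(x, z) = \sum_{y} \xi(x, y)c(y, z).
\]
The first formula applies $a_z \otimes 1$ to the column $\xi(\cdot, z)$. The second applies $c_x^{\top} \otimes 1$ to the row $\xi(x, \cdot)$, where $\top$ denotes the transpose. By the flip invariance of $m$, the norm of $\K$ can be computed by rows or by columns, so these formulas define $*$-representations of $M$ and $M^{\op}$. If $\xi$ is supported on the graph of an element of $[\R]$, then $(a\xi)c$ and $a(\xi c)$ are given by the same single sum. Such $\xi$ span a dense subspace, so the two representations commute.

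Let $L$ be multiplication by $\|b(x, y)\|$ on $L^2(\R, m)$, with its natural domain $D$, and define $\delta \colon D \to \K$ by
\[
(\delta f)(x, y) = f(x, y)\,b(x, y).
\]
Then $\|\delta f\| = \|Lf\|_2$, and $\Phi_t$ is multiplication by $e^{-t^2\|b(x, y)\|^2/2}$.

\subsection{The smoothing estimate}

\begin{lemma}\label{L: smooth}
Hypothesis {\rm (H1)} holds.
\end{lemma}

\begin{proof}
Let $v \in (M)_1$ and $a = \Phi_t(v)$. Fix a finite subset $F$ of a class $[z]$ with $\|v_z\| \le 1$, and let a subscript $F$ denote the restriction of a kernel to $F \times F$. Identify the real span of $\{b(x, z) : x \in F\}$ isometrically with $\RR^d$. For $x, y \in F$, this span contains $b(x, y) = b(x, z) - b(y, z)$, whose coordinates we call $b_j(x, y)$.

Let $\gamma = (\gamma_1, \dots, \gamma_d)$ be a standard Gaussian vector, and let $U$ be the random diagonal unitary on $\ell^2(F)$ with entries $e^{it\la \gamma, b(x, z)\ra}$. For $\beta \in \RR^d$ we have $\EE[e^{it\la\gamma, \beta\ra}] = e^{-t^2\|\beta\|^2/2}$ and $\EE[\gamma_je^{it\la\gamma, \beta\ra}] = it\beta_je^{-t^2\|\beta\|^2/2}$. Hence
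\begin{equation}\label{E: gauss}
\EE[Uv_FU^*] = a_F, \qquad \EE[\gamma_j\, Uv_FU^*] = it\,\big(a(x, y)b_j(x, y)\big)_{x, y \in F}.
\end{equation}
The first identity says that on every finite corner $\Phi_t$ is an average of unitary conjugations. So $\Phi_t$ maps $(M)_1$ into itself and is completely positive. It is unital and trace preserving because $b(x, x) = 0$.

The random variables $\gamma_j$ are orthonormal. By the second identity and Bessel's inequality, every $h \in \ell^2(F)$ satisfies
\begin{equation}\label{E: bessel}
\sum_{x \in F}\Big\|\sum_{y \in F} a(x, y)b(x, y)h(y)\Big\|^2 \le t^{-2}\,\EE\|Uv_FU^*h\|^2 \le t^{-2}\|h\|^2.
\end{equation}
Since $\|a(x, y)b(x, y)\| \le t^{-1}|v(x, y)|$, the inner sum over all of $[z]$ converges absolutely for $h \in \ell^2([z])$. By Fatou's lemma, the bound $t^{-2}\|h\|^2$ therefore holds with $F = [z]$.

For $f \in D$, the cocycle identity gives the Leibniz rule
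\[
(af)(x, z)\,b(x, z) - (a\,\delta f)(x, z) = \sum_y a(x, y)b(x, y)f(y, z).
\]
Apply \eqref{E: bessel} to $h = f(\cdot, z)$ and integrate over $z$. We find that $af \in D$ and $\|\delta(af) - a\,\delta f\| \le t^{-1}\|f\|_2$. The same argument, applied to the rows of $f$ and to transposed matrices, gives $fc \in D$ and $\|\delta(fc) - \delta(f)c\| \le t^{-1}\|f\|_2$ for $c \in \Phi_t((M)_1)$. As $a$ and $c$ are contractions, these two estimates prove (H1).
\end{proof}

\section{Primeness of $L(\R)$}\label{S: main}

\subsection{Weak containment and mixing for $\K$}
It is well known that these properties pass from a representation to its bimodule (see \cite[Section 5.1]{Ho16}). We prove the forms we need.

Regard a contractive section $\xi$ as an element of $\K$ supported on the diagonal, and let $u_g \in \U(M)$ be the kernel $1_{\{x = gy\}}$ for $g \in [\R]$. The vectors $\xi u_g$ span a dense subspace of $\K$. For contractive sections $\xi, \eta$ and $a, c \in M$,
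\begin{equation}\label{E: coeff}
\la a\xi c, \eta \ra = \int_\R a(x, y)\,c(y, x)\,\psi_{\xi, \eta}(x, y)\, dm.
\end{equation}

\begin{lemma}\label{L: coarse}
If $\pi$ is weakly contained in $\lambda$, then {\rm (H2)} holds.
\end{lemma}

\begin{proof}
For $\psi \in L^\infty(\R, m)$, define a linear functional on $M \odot M^{\op}$ by
\[
\omega_\psi(a \otimes c^{\op}) = \int_\R a(x, y)c(y, x)\psi(x, y)\, dm.
\]
First let $\psi(x, y) = \sum_z \eta(y)(z)\overline{\eta(x)(z)}$ be the coefficient of a contractive section $\eta$ of $\lambda$. Put $\zeta_z = \sum_{y \in [z]} \eta(y)(z)\, e_y \otimes e_y$, where $(e_y)$ is the standard basis of $\ell^2([z])$. Flip invariance in the variables $(x, z)$ gives
\[
\int_X \|\zeta_z\|^2\, d\mu(z) = \int_X \psi(x, x)\, d\mu(x), \qquad
\omega_\psi(a \otimes c^{\op}) = \int_X \la (a_z \otimes c_z^{\top})\zeta_z, \zeta_z \ra\, d\mu(z),
\]
all sums and integrals being absolutely convergent by Cauchy--Schwarz. By \eqref{E: rep},
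\begin{equation}\label{E: min}
|\omega_\psi(s)| \le \|s\|_{\min}\int_X \psi(x, x)\, d\mu(x) \quad \text{for all } s \in M \odot M^{\op}.
\end{equation}
This inequality passes to finite sums of such coefficients.

Now let $\xi$ be a contractive section of $\pi$. By weak containment and the Borel--Cantelli lemma, there are finite sums $\psi_n = \sum_i \psi_{\eta_{n,i}, \eta_{n,i}}$ of coefficients of $\lambda$ which converge to $\psi_{\xi, \xi}$ a.e.\ on $\R$, and in particular a.e.\ on the diagonal. Divide each $\eta_{n, i}(x)$ by $\max(1, \psi_n(x, x))^{1/2}$, which tends to $1$ a.e. This preserves the convergence and makes $|\psi_n| \le 1$. By \eqref{E: coeff}, \eqref{E: min} and dominated convergence, $|\la s\xi, \xi \ra| \le \|s\|_{\min}$ for all $s \in M \odot M^{\op}$.

The vector functional of $\xi$ thus extends to a positive functional on $M \otimes_{\min} M^{\op}$. So each $s$ has norm at most $\|s\|_{\min}$ on the reducing subspace generated by $\xi$. As $\xi$ varies, these subspaces span a dense subspace of $\K$, and the spectral projection of $|s|$ for $(\|s\|_{\min}, \infty)$ vanishes on each of them. That projection is therefore zero.
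\end{proof}

\begin{lemma}\label{L: mixing}
If $\pi$ is mixing, then {\rm (H3)} holds.
\end{lemma}

\begin{proof}
Let $a_n, c_n$ be as in (H3). Since $\la a_n(\xi u_g)c_n, \eta u_h \ra = \la a_n\xi(u_gc_nu_h^*), \eta \ra$ and $(c_n)$ is arbitrary, it suffices to show that $\la a_n\xi c_n, \eta \ra \to 0$ for contractive sections $\xi, \eta$.

Put $k_n(x, y) = |a_n(x, y)c_n(y, x)|$. By Cauchy--Schwarz, the row and column sums of $k_n$ are at most $1$. By \eqref{E: rep}, almost every matrix entry is a bounded functional on $C^*(a_1, a_2, \dots)$. As $(a_n)$ is weakly null, $k_n \to 0$ a.e.

Given $\epsilon > 0$, take $E$ from the definition of mixing, and let $S = \{(x, y) \in \R|_E : |\psi_{\xi, \eta}(x, y)| > \epsilon\}$. Splitting \eqref{E: coeff} over $\R \setminus \R|_E$, $\R|_E \setminus S$ and $S$ gives
\[
|\la a_n\xi c_n, \eta \ra| \le 2\epsilon + \epsilon + \int_E \sum_{y : (x, y) \in S} k_n(x, y)\, d\mu(x).
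\]
For a.e.\ $x$, the last sum is at most $1$ and runs over a fixed finite set, so it tends to $0$. By dominated convergence, $\limsup_n |\la a_n\xi c_n, \eta \ra| \le 3\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{T: main}}
Let $b$ be the unbounded cocycle in the statement. By Lemmas \ref{L: smooth}, \ref{L: coarse} and \ref{L: mixing}, hypotheses (H1)--(H3) hold for $M = L(\R)$.

Suppose that $M = N \ten Q$ with $N$ and $Q$ of type II. If both had an amenable direct summand, the tensor product of these summands would be an amenable direct summand of $M$. So we may assume that $Q$ has none. The algebra $N$ is regular, being normalized by $\U(N)$ and $\U(Q)$. By Theorem \ref{T: deduce}, $\U(M)$ is tight.

We finish with a maximal matching, as in \cite[Lemma 2.2]{Ho16}. Let $h_1, h_2, \dots \in [\R]$ be involutions whose graphs cover $\R$, and fix an integer $r \ge 1$. For $n = 1, 2, \dots$ in turn, match $x$ with $h_nx$ whenever both are still unmatched and $\|b(x, h_nx)\| > r$. Let $E_r$ be the set of points that are never matched, and let $g \in [\R]$ exchange matched points and fix $E_r$. By construction $\|b\| \le r$ on $\R|_{E_r}$, while
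\[
\mu(X \setminus E_r) = \mu(\{x : \|b(x, gx)\| > r\}) = \|P_ru_g\|_2^2 \le \sup_{u \in \U(M)}\|P_ru\|_2^2.
\]
The right side tends to $0$ as $r \to \infty$. The sets $E_r$ therefore cover $X$ up to a null set, and $b$ is bounded. This contradiction proves the first assertion.

If $\R \cong \R_1 \times \R_2$ and the classes of both $\R_i$ are a.e.\ infinite, then $M \cong L(\R_1) \ten L(\R_2)$ with both tensor factors of type II, which we have just excluded. Finally, if $\R$ is ergodic and $M = N \ten Q$, then $N$ and $Q$ are finite factors. They are not both of type II, so one is of type I, and $M$ is prime. \qed

\subsection{Remark}
The tensor decomposition served only to produce the pair $N, Q$ of Theorem \ref{T: deduce}. So for $\R$ as in Theorem \ref{T: main}, the same proof shows that the relative commutant of every regular type II subalgebra of $L(\R)$ has an amenable direct summand. This parallels Peterson's results on normalizers in \cite{Pe09}.

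\end{document}
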